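\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gG}{\varGamma}
\newcommand{\gL}{\varLambda}
\newcommand{\OC}{\mathrm{OC}}
\newcommand{\SOC}{\mathrm{SOC}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ud}{\overline{\mathrm{dens}}}
\newcommand{\wh}{\widehat}
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1}: }{\qed\par\smallskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\numberwithin{equation}{section}

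\begin{document}

\title[The coincidence problem for Delone sets]
{The coincidence problem for Delone sets:\\ arithmeticity in dimensions $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coincidence isometries have been studied for lattices and for cut and
project sets, where number fields are present by construction. We treat
affine coincidences of arbitrary Delone sets of finite local complexity,
and show that the arithmetic is forced in dimensions $d\ge3$. The
coincidence rotations of such a set are dense in $\SO(d)$ if and only if
the set is commensurate, in density, with a cut and project set over a
number field, where the cut may be bent radially. They then form the full
group of rational points of an orthogonal group. If patch frequencies are
uniform, almost all sets in the hull have a flat cut, and the Bragg peaks
are relatively dense. In $3$-space, cubic or icosahedral symmetry and one
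further coincidence suffice for these conclusions. In the plane they fail,
as we show by an example.
\end{abstract}

\maketitle

\section{Introduction}

Let two grains of a solid be described by a point set $X\subset\RR^d$ and
an isometric copy $RX+t$. In the theory of twins and grain boundaries, one
looks for the positions in which the grains share a positive fraction of
their sites. Baake \cite{Baake} solved this coincidence problem for cubic
lattices and for the modules of the principal quasicrystals in dimensions
$d\le4$. Further modules are treated in \cite{PBR,BPR}, affine
coincidences of crystallographic packings in \cite{LZ}, and \cite{BZ} is a
survey. The groups that appear are of one kind, exemplified by
$\SO(3,\QQ)$ for cubic crystals and $\SO(3,\QQ(\sqrt5\,))$ for icosahedral
quasicrystals.

In this literature, $X$ is assumed to be periodic or to arise from a lattice
by projection. Baake asked for an extension to general discrete structures,
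and in particular for an affine theory of Delone sets
\cite[Secs.~1 and 6]{Baake}. Delone sets of finite local complexity form a
much larger class than cut and project sets, one which contains random
tilings as well as inflation tilings without non-trivial Bragg peaks. So the
basic question is which of them can have many coincidences, and whether new
groups occur.

This article answers that question for $d\ge3$. A special case reads as
follows. Let $X\subset\RR^3$ be a Delone set of finite local complexity, and
let $R_1,R_2$ be rotations of infinite order about different axes. Suppose
that $X\cap(R_1X+t_1)$ and $X\cap(R_2X+t_2)$ are relatively dense for some
$t_1,t_2$. Then the coincidence rotations of $X$ form the entire rotation
group of a ternary quadratic form over a real number field. Moreover, apart
from a subset of arbitrarily small density, $X$ is covered by finitely many
translates of an explicit cut and project set attached to this form. No
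repetitivity, inflation symmetry or spectral property is assumed.

The result is a Euclidean counterpart of Margulis' criterion \cite{Margulis},
by which an irreducible lattice in a semisimple group is arithmetic when its
commensurator is dense. It also complements the characterizations of subsets
of model sets by Meyer \cite{Meyer} and Lagarias \cite{Lagarias}, which rest
on additive or Fourier properties. The proof combines Lagarias' address map
with the spectral gap theorem of Bourgain and Gamburd \cite{BoGa} and Benoist
and de Saxc\'e \cite{BdS}. Applying one spectral gap on all spheres about a
point is an idea known from warped cones \cite{NS}.

The article is organized as follows. Section~2 extends commensurateness to
Delone sets and attaches a rational vector space to their coincidences.
Section~3 introduces the arithmetic examples, and Section~4 shows that there
are no others (Theorem~\ref{main}).

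Section~5 deals with sets that have uniform patch frequencies. There, we
obtain genuine model sets and Bragg peaks, and we determine in every
dimension when two independently chosen grains can coincide. Section~6 gives
the planar counterexample, and is followed by concluding remarks. The
Appendix derives the form of the spectral gap theorem that we use, including
the case $d=4$.

\section{Preliminaries and first general results}

Let $B_r$ be the ball of radius $r$ about $0$. The upper density of a locally
finite set $Z$ is $\ud(Z)=\limsup_{r\to\infty}\#(Z\cap B_r)/\vol(B_r)$. For
measurable regions of $\RR^d$, we use the same notation with volume in place
of cardinality. Both quantities are invariant under affine isometries. A
Delone set $X$ has finite local complexity, or is of \emph{finite type}, when
$X-X$ has finitely many points in each bounded set. For general background,
see \cite{TAO,Lagarias}.

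\begin{defin}
For locally finite $X$ and arbitrary $Y\subset\RR^d$, write $X\preceq Y$ if,
for each $\varepsilon>0$, there is a finite set $F\subset\RR^d$ with
$\ud(X\setminus(Y+F))<\varepsilon$. Two Delone sets are \emph{commensurate},
$X\sim Y$, if $X\preceq Y$ and $Y\preceq X$. We set
\[
 \OC(X)=\{R\in\mathrm{O}(d)\mid RX\sim X\},\qquad
 \SOC(X)=\OC(X)\cap\SO(d).
\]
\end{defin}

The relation $\preceq$ is transitive: once $F$ has been chosen for the first
step, one allows the error $\varepsilon/\#F$ in the second. So $\sim$ is an
equivalence relation, and $\OC(X)$ is a group that depends only on the class
of $X$. Translates of $X$ belong to this class. For lattices, these are the
usual notions.

\begin{lemma}\label{sym}
Let $X,Y$ be Delone sets, with $Y$ of finite type. If $X\preceq Y$, then
$X\sim Y$.
\end{lemma}

\begin{pf}
Assign to $y\in Y$ a point $x(y)\in X$ within the covering radius $\rho$ of
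$X$. The fibres of this map have bounded cardinality. If $x(y)=y'+f$ with
$y'\in Y$ and $f\in F$, then $y-y'$ lies in the finite set
$(Y-Y)\cap B_{\rho+|f|}$. Hence $y-x(y)$ lies in a finite set that depends
only on $F$. The remaining $y$ have upper density at most a fixed multiple of
$\ud(X\setminus(Y+F))$.
\end{pf}

Next, we need the projection method with curved cuts. Let $U\subset\RR^d$ be
a finite-dimensional $\QQ$-vector space that spans $\RR^d$. Put
$\wh U=U\otimes_\QQ\RR$, with any norm, and write $\hat z=z\otimes1$ for
$z\in U$. There is a linear surjection $\pi\colon\wh U\to\RR^d$ with
$\pi\hat z=z$. A \emph{section} is a Lipschitz map $s\colon\RR^d\to\wh U$ with
$\pi\circ s=\mathrm{id}$. For a finitely generated subgroup $M$ that spans
$U$, and for $w>0$, define
\begin{equation}\label{cps}
  \gL(M,s,w)=\{z\in M\mid |\hat z-s(z)|\le w\}.
\end{equation}

\begin{lemma}\label{cut}
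For large $w$, the set $\gL(M,s,w)$ is a Delone set of finite type. Its
commensurateness class does not depend on $M$ or $w$, and does not change
when $U$ is enlarged.
\end{lemma}

\begin{pf}
The image $\wh M$ is a lattice in $\wh U$. For $z,z'$ in the set \eqref{cps},
one has $|\hat z-\hat z'|\le 2w+\mathrm{Lip}(s)|z-z'|$, which gives uniform
discreteness and finite type. For $x\in\RR^d$, choose $z\in M$ with
$\hat z=s(x)+O(1)$. Then $z=x+O(1)$ and $\hat z=s(z)+O(1)$, which gives
relative denseness for large $w$. Any two of the sets in question lie in a
third one, so Lemma~\ref{sym} applies.
\end{pf}

We always take $w$ that large. When $s$ is linear, we call \eqref{cps} a
\emph{model set}; its star map is $z\mapsto\hat z-s(z)\in\ker\pi$. Lattices
are the case $\ker\pi=0$. We can now relate $\OC(X)$ to affine coincidences.

\begin{prop}\label{affine}
Let $X$ be a Delone set of finite type and $R\in\mathrm{O}(d)$.
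\begin{enumerate}
\item If $X\cap(RX+t)$ is relatively dense for some $t$, then $R\in\OC(X)$.
\item If $R\in\OC(X)$ and $X'\sim X$, then $\ud(X\cap(RX'+t))>0$ for some $t$.
\item If $X$ and $X'$ are commensurate with a model set $\gL$, and
$\ud(X\cap(RX'+t))>0$ for some $t$, then $R\in\OC(\gL)=\OC(X)$.
\end{enumerate}
\end{prop}

\begin{pf}
In (1), the intersection is commensurate with both $X$ and $RX+t$ by
Lemma~\ref{sym}. Claim (2) follows from $X\preceq RX'$ and $\ud(X)>0$.

In (3), some set $A=(\gL+f)\cap(R\gL+f')$ has positive upper density. Write
$\gL=\gL(M,s,w)$ and $\gL'=\gL(M,s,2w)$, so that $\gL\pm\gL\subset\gL'$. The
translates $A+z$ with $z\in\gL$ lie in the Delone set $\gL'+f$, and have the
same positive density along a common sequence of radii. So there is a finite
maximal family $(A+z)_{z\in F}$ of disjoint ones. Maximality gives
$\gL\subset F+A-A\subset F+R\gL'$, whence $\gL\sim R\gL$.
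\end{pf}

Thus, for lattices and model sets, $\OC(X)$ consists of the linear parts of
the affine isometries that produce an overlap of positive density. For a
general set, such an overlap may be confined to a cone, and then says nothing
about the rest of $X$. This is the reason for our definition.

For the rest of this section, let $X$ be of finite type, with $0\in X$. Let
$M_X$ be the group and $U_X$ the $\QQ$-space generated by $X$. Any two points
$y,y'\in X$ are joined in $X$ by $O(|y-y'|)$ steps of bounded length, and these
steps come from a finite set. So $M_X$ is finitely generated and $y\mapsto\hat y$
is Lipschitz on $X$; this is the address map of \cite{Lagarias}. Let $y(x)$ be
a point of $X$ nearest to $x\in\RR^d$, chosen measurably, and put
$h(x)=\wh{y(x)}\in\wh U_X$. Then
\begin{equation}\label{coarse}
  |h(x)-h(x')|\le C(|x-x'|+1),\qquad \pi h(x)=x+O(1).
\end{equation}

\begin{defin}
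A measurable map $u$ from $\RR^d$ to a finite-dimensional normed space is
\emph{tight} if $\ud\{x\mid |u(x)|>T\}\to0$ as $T\to\infty$.
\end{defin}

\begin{lemma}\label{tight}
If $s$ is a section and $h-s$ is tight, then $X\sim\gL(M_X,s,w)$.
\end{lemma}

\begin{pf}
On a ball of fixed radius about $y\in X$, one has $h-s=\hat y-s(y)+O(1)$. So
the upper density of $X\setminus\gL(M_X,s,w')$ tends to $0$ as $w'\to\infty$.
Now apply Lemmas~\ref{cut} and \ref{sym}.
\end{pf}

If a linear map $R$ preserves $U$, we write $\wh R$ for the induced map of
$\wh U$.

\begin{prop}\label{module}
There is a subspace $U\subset U_X$ that spans $\RR^d$ and is preserved by
$\OC(X)$, and a linear projection $\wh P\colon\wh U_X\to\wh U$, with the
following property. If $h_0=\wh Ph$, then $h-h_0$ is tight, and so is
$x\mapsto h_0(Rx)-\wh Rh_0(x)$ for every $R\in\OC(X)$.
\end{prop}

\begin{pf}
Consider the finite-dimensional $\QQ$-subspaces $U\subset\RR^d$ with
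$X\preceq U$. They include $U_X$. They are closed under intersection, because
$(U+f)\cap(U'+f')$ is empty or a coset of $U\cap U'$. Let $U$ be the smallest
one. It spans $\RR^d$ since $\ud(X)>0$. For $R\in\OC(X)$, we have
$X\preceq RX\preceq RU$, hence $U\subset RU$ and so $U=RU$.

Let $\wh P$ be induced by a $\QQ$-linear projection $P\colon U_X\to U$. Given
$\varepsilon>0$, there is a finite set $F$ such that
\[
   y(x)\in U+F,\qquad y(Rx)\in U+F,\qquad Ry(x)\in X+F
\]
for all $x$ outside a set of upper density $\varepsilon$. For these $x$, the
vectors $y(x)-Py(x)$ and $y(Rx)-Py(Rx)$ take finitely many values. So does
$y(Rx)-Ry(x)$, since it is bounded and lies in $X-X-F$. Consequently,
$Py(Rx)-RPy(x)$ takes finitely many values in $U$, and both claims follow.
\end{pf}

\section{Cut and project sets: the arithmetic case}

\begin{defin}
A \emph{Euclidean algebra} is a unital subalgebra $\cA\subset\Mat(d,\RR)$ of
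finite dimension over $\QQ$ that is closed under transposition and spans
$\Mat(d,\RR)$ over $\RR$. We set $\SO(\cA)=\cA\cap\SO(d)$.
\end{defin}

The basic example is $\Mat(d,K)$ for a number field $K\subset\RR$. The general
case is close to it.

\begin{lemma}\label{algebra}
A Euclidean algebra $\cA$ is simple, its centre is a number field
$K\subset\RR$, and $\cA\otimes_K\RR=\Mat(d,\RR)$. In a suitable orthonormal
basis, all its elements have algebraic entries. The group $\SO(\cA)$ is dense
in $\SO(d)$. If $d$ is odd, then $\cA=\End_K(V)$ and $\SO(\cA)=\SO(V)$, where
$V$ is a $K$-form of $\RR^d$ on which the scalar product takes values in $K$.
\end{lemma}

\begin{pf}
The radical of $\cA$ spans a nilpotent ideal of $\Mat(d,\RR)$, so it vanishes.
The centre consists of scalars and is thus a field. Hence $\cA$ is simple, and
the surjection from the simple algebra $\cA\otimes_K\RR$ to $\Mat(d,\RR)$ is
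bijective.

Let a field $F$ with $K\subset F\subset\RR$ split $\cA$. Then $F\cA=\End_F(V)$
for an $F$-form $V$ of $\RR^d$. Transposition is the adjoint involution of a
bilinear form over $F$, which must be proportional to the scalar product.
After rescaling $V$, the scalar product is $F$-valued on $V$. For odd $d$, we
may take $F=K$, since the Brauer class of $\cA$ is killed by $2$ and by $d$.
For any $d$, we may take the field of real algebraic numbers, whose Brauer
group injects into that of $\RR$, and then orthonormalize a basis of $V$.

Finally, the skew elements $a\in\cA$ are dense among the real skew matrices,
and their Cayley transforms $(1-a)(1+a)^{-1}$ lie in $\SO(\cA)$.
\end{pf}

Suppose now that $\cA U\subset U$, and let
\[
  E=\{\lambda\colon\RR^d\to\wh U\ \text{linear}\mid
       \lambda a=\hat a\lambda\ \text{for all }a\in\cA\}.
\]
For $\lambda\in E$, the map $\pi\lambda$ commutes with $\cA$ and is therefore
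a scalar. The space $\wh U$ splits according to the infinite places of $K$.
Each $\lambda\in E$ maps into the summand $U\otimes_K\RR$, which is a sum of
copies of $\RR^d$. So $\dim_\RR E=(\dim_KU)/d$.

\begin{defin}
A section is \emph{radial} if it has the form
\begin{equation}\label{radial}
   s(x)=g(|x|)\,\frac{x}{|x|},
\end{equation}
where $g\colon[0,\infty)\to E$ is Lipschitz, $g(0)=0$ and
$\pi g(r)=r\cdot\mathrm{id}$. We then call $\gL(M,s,w)$ an \emph{arithmetic
set} over $\cA$. If $s$ is linear, it is an \emph{arithmetic model set}.
\end{defin}

The map \eqref{radial} is indeed Lipschitz, because $g(r)/r$ is bounded and
has derivative $O(1/r)$. In the case of minimal rank, $\dim_KU=d$, there is
only one radial section, and it is linear. This covers $\ZZ^d$, and also the
icosahedral model set
\begin{equation}\label{ico}
  \{z\in\ZZ[\tau]^3\mid |z'|\le1\},
\end{equation}
where $\tau=(1+\sqrt5\,)/2$ and $z'$ is the algebraic conjugate of $z$. In
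higher rank, $g$ contains $\dim E-1$ arbitrary Lipschitz functions. They
describe a spherically symmetric phason strain.

\begin{prop}\label{easy}
If $\gL$ is an arithmetic set over $\cA$, then $\SO(\cA)\subset\SOC(\gL)$.
\end{prop}

\begin{pf}
For $R\in\SO(\cA)$, one has $s(Rx)=\wh Rs(x)$. Hence
$R\gL(M,s,w)\subset\gL(RM,s,\|\wh R\|w)$, and Lemmas~\ref{sym} and \ref{cut}
apply.
\end{pf}

\section{Arithmeticity in dimensions $d\geq3$}

Our main result is the converse of Proposition~\ref{easy}.

\begin{theorem}\label{main}
Let $d\ge3$, and let $X\subset\RR^d$ be a Delone set of finite type. Then
$\SOC(X)$ is dense in $\SO(d)$ if and only if $X$ is commensurate with an
arithmetic set. In this case, the $\QQ$-span $\cA$ of $\SOC(X)$ is a Euclidean
algebra, and
\[
   \SOC(X)=\SO(\cA).
\]
The arithmetic set can be chosen over $\cA$, and inside the $\QQ$-span of $X-X$.
\end{theorem}

By Proposition~\ref{module}, the address map is almost equivariant. We shall
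show that, on each sphere, it is close to an exactly equivariant map, with
bounds that do not depend on the radius.

\subsection{Almost equivariant maps on a sphere}

Let $d\ge3$. Let $S\subset\SO(d)$ be a finite set that generates a dense
subgroup $\gG$ and spans a Euclidean algebra $\cA$ over $\QQ$. By
Lemma~\ref{algebra}, we may assume that all entries are algebraic. Let $\nu$
be the uniform probability measure on $\Sph^{d-1}$. The following is proved in
the Appendix.

\begin{prop}\label{gap}
Let $\sigma$ be a unitary representation of $\gG$ on a finite-dimensional
space $W$. Call $u\in L^2(\Sph^{d-1};W)$ equivariant if
$u\circ R=\sigma(R)u$ for all $R\in\gG$. There is a constant $C$ such that
\[
   \|u\|_2\le C\sum_{R\in S}\|u\circ R-\sigma(R)u\|_2
\]
for every $u$ that is orthogonal to the equivariant functions.
\end{prop}

The algebra $\cA\otimes_\QQ\CC$ is a product of copies of $\Mat(d,\CC)$, one for
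each embedding $\iota\colon K\to\CC$. Its simple modules are $W=\CC^d$ with
$\sigma(a)=\iota(a)$, where $\iota$ is extended to $\overline{\QQ}$ and applied
to the entries. For the given embedding of $K$, we take $\sigma(a)=a$ and speak
of the \emph{physical} module.

For a measurable map $u\colon\Sph^{d-1}\to W$, define $m(u)\in\CC$ as follows.
If $W$ is physical, the real and imaginary parts of $m(u)$ are the lower
medians of those of $x\mapsto u(x)\cdot x$. Otherwise, $m(u)=0$.

\begin{prop}\label{sphere}
For each simple module $W$, there is a constant $C$ with the following
property. If $u\colon\Sph^{d-1}\to W$ is measurable, $L\ge1$, $T\ge2$ and
\[
  \delta=\nu\big\{x\mid \max_{R\in S}|u(Rx)-\sigma(R)u(x)|>L\big\},
\]
then
\[
  \nu\{x\mid |u(x)-m(u)x|>T\}\le
   C\Big(\delta+\frac{L}{\sqrt T}+\frac1{\log T}\Big).
\]
\end{prop}

\begin{pf}
The choice of norm on $W$ only affects $C$. There are three cases.

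\emph{$W$ is not physical and $\sigma(\gG)$ is bounded.} Choose an invariant
Hermitian norm. The components of a non-zero equivariant function would span
an irreducible $\gG$-invariant subspace of $L^2(\Sph^{d-1})$ of dimension $d$.
By denseness, it is $\SO(d)$-invariant. Since $d\ge3$, the only space of
spherical harmonics of dimension $d$ is that of the linear functions. So an
equivariant function is the restriction of a linear map that intertwines the
physical module with $W$. As $\gG$ spans $\cA$, and $K$ acts differently on the
two modules, this map is zero.

The map $\psi(v)=v/\max(|v|,T)$ commutes with unitary maps, is bounded by $1$,
and has Lipschitz constant $1/T$. Proposition~\ref{gap}, applied to
$\psi\circ u$, gives
\begin{equation}\label{trunc}
  \nu\{|u|\ge T\}\le\|\psi\circ u\|_2^2\le C(L^2/T^2+\delta).
\end{equation}
This implies the claim, which is trivial when $L>T$.

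\emph{$W$ is physical.} Now the equivariant functions are the multiples of
$x\mapsto x$. Write $u(x)=v(x)x+u^\perp(x)$ with $v(x)=u(x)\cdot x$. Both
$|v(Rx)-v(x)|$ and $|u^\perp(Rx)-Ru^\perp(x)|$ are at most $|u(Rx)-Ru(x)|$. The
function $\psi\circ u^\perp$ is pointwise orthogonal to $x$, so \eqref{trunc}
holds for $u^\perp$. Let $v_0$ be the real or the imaginary part of $v-m(u)$,
and put $f=\psi\circ v_0$. As $0$ is a median of $f$, one has
$|\int f|\le\sqrt2\,\|f-\int f\|_2$. Proposition~\ref{gap} for the trivial
representation thus gives \eqref{trunc} for $v_0$ as well. It remains to add
the three estimates, taken with $T/3$ in place of $T$.

\emph{$\sigma(\gG)$ is unbounded.} Each subgroup of finite index in $\gG$ is
dense in $\SO(d)$, and so acts irreducibly on $\CC^d$. The same then holds for
its Galois conjugate. By Furstenberg's lemma \cite[Cor.~3.2.2]{Zimmer}, an
unbounded subgroup of $\mathrm{SL}(d,\CC)$ with this property preserves no
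probability measure on the projective space of $W$. By the Hahn--Banach
theorem, there are thus continuous real functions $f_R$ on this space with
\[
   \sum_{R\in S}\big(f_R\circ\sigma(R)-f_R\big)\ge1 .
\]
We may take them smooth, and view them as functions on $W\setminus\{0\}$. Let
$\chi(v)$ be $0$ for $|v|\le\sqrt T$, be $1$ for $|v|\ge T$, and be affine in
$\log|v|$ in between. The functions $F_R=\chi f_R$ are bounded, have Lipschitz
constant $O(1/\sqrt T\,)$, and satisfy
\[
   \sum_{R\in S}\big(F_R(\sigma(R)v)-F_R(v)\big)\ge\chi(v)-O(1/\log T).
\]
Put $v=u(x)$ and integrate. Replacing $\sigma(R)u(x)$ by $u(Rx)$ changes the
left hand side by $O(\delta+L/\sqrt T\,)$, and turns it into $0$ because $\nu$
is invariant. Hence $\int\chi\circ u\,\mathrm{d}\nu$ satisfies the required
bound.
\end{pf}

\subsection{Construction of the cut}\mbox{}

\begin{pf}[Proof of Theorem~\ref{main}]
One direction follows from Proposition~\ref{easy} and Lemma~\ref{algebra}. For
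the other, let $\SOC(X)$ be dense, assume $0\in X$, and take $U$ and $h_0$ from
Proposition~\ref{module}. The $\QQ$-span $\cA$ of $\SOC(X)$ acts faithfully on
$U$, so it has finite dimension. It is closed under transposition, and it
spans $\Mat(d,\RR)$ because $\SO(d)$ does so for $d\ge3$. Hence $\cA$ is a
Euclidean algebra.

Among the finitely generated subgroups of $\SOC(X)$, choose one whose closure
has maximal dimension, and let $N$ be the identity component of this closure.
Adding generators does not change $N$. So $N$ is normal in $\SO(d)$, and the
image of $\SOC(X)$ in $\SO(d)/N$ is dense and locally finite. By the
Jordan--Schur theorem, $\SO(d)/N$ is Abelian, hence trivial. We can therefore
choose a finite set $S\subset\SOC(X)$ that generates a dense subgroup and spans
$\cA$.

Decompose $\wh U\otimes\CC$ into simple modules of $\cA\otimes_\QQ\CC$. Let $u$
be a component of $h_0$, put $u_r(x)=u(rx)$ for $x\in\Sph^{d-1}$, and let
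$m(r)=m(u_r)$. Apply Proposition~\ref{sphere} to each $u_r$ and integrate in
polar coordinates. This bounds the upper density of the set where
$|u(x)-m(|x|)\,x/|x||>T$ by
\[
  C\Big(\ud\big\{x\mid\max_{R\in S}|u(Rx)-\sigma(R)u(x)|>L\big\}
     +\frac L{\sqrt T}+\frac1{\log T}\Big).
\]
Let first $T$ and then $L$ tend to infinity. By Proposition~\ref{module}, the
map $u(x)-m(|x|)\,x/|x|$ is tight. By \eqref{coarse}, the medians satisfy
$|m(r)-m(r')|\le C(|r-r'|+1)$. So $m$ is within bounded distance of a Lipschitz
function that vanishes at $0$.

Only physical components have $m\ne0$, and their inclusions into
$\wh U\otimes\CC$ belong to $E\otimes\CC$. Adding the components and taking
real parts, we get a Lipschitz function $g\colon[0,\infty)\to E$ with $g(0)=0$
for which $h(x)-g(|x|)\,x/|x|$ is tight.

Write $\pi g(r)=p(r)\cdot\mathrm{id}$. By \eqref{coarse}, the function
$p(|x|)-|x|$ is tight. In particular, $p$ is not identically zero, so there is
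a $\lambda_0\in E$ with $\pi\lambda_0=\mathrm{id}$. Replace $g(r)$ by
$g(r)+(r-p(r))\lambda_0$. Then \eqref{radial} defines a radial section $s$, and
\begin{equation}\label{hs}
   h-s\ \text{ is tight.}
\end{equation}
Lemmas~\ref{tight} and \ref{cut} give $X\sim\gL(M_X\cap U,s,w)$. Finally,
$\SO(\cA)\subset\SOC(X)$ by Proposition~\ref{easy}, and the reverse inclusion
holds by the definition of $\cA$.
\end{pf}

\subsection{$d=3$: cubic and icosahedral structures}

A proper closed subgroup of $\SO(3)$ is finite or preserves a line. Together
with Lemma~\ref{algebra}, this gives

\begin{coro}\label{three}
Let $X\subset\RR^3$ be a Delone set of finite type. If $\SOC(X)$ is infinite
and preserves no line, then $X$ is commensurate with an arithmetic set, and
$\SOC(X)=\SO(V)$ for a ternary quadratic space $V$ over a real number field.
\qed
\end{coro}

By Proposition~\ref{affine}(1), this contains the statement made in the
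Introduction. In the presence of symmetry, a single twin law is enough.

\begin{coro}
Let $X\subset\RR^3$ be a Delone set of finite type. Suppose that $\OC(X)$
contains the rotation group $G$ of a cube or of an icosahedron, and some
$R\notin\pm G$. Then $X$ is commensurate with an arithmetic set, and
$\SOC(X)=\SO(3,K)$ for a real number field $K$, in suitable orthonormal
coordinates. If $G$ is icosahedral and $X-X$ generates a group of rank $6$,
then $K=\QQ(\tau)$, and $X$ is commensurate with a dilate of the model set
\eqref{ico}.
\end{coro}

\begin{pf}
The normalizer of $G$ in $\mathrm{O}(3)$ is $\pm G$, and $G$ is a maximal closed
subgroup of $\SO(3)$. So $G$ and $RGR^{-1}$ generate a dense subgroup, and
Theorem~\ref{main} applies. The group $G$ contains a tetrahedral group, which
spans $\Mat(3,\QQ)$ in the frame of its twofold axes. Hence $\cA=\Mat(3,K)$.
In the icosahedral case, $K$ contains the trace $\tau$ of a fivefold rotation.
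Then $6\ge\dim_\QQ U\ge3[K:\QQ]\ge6$ forces $K=\QQ(\tau)$ and $U=cK^3$ for some
$c>0$. This is the case of minimal rank.
\end{pf}

\section{Sets with uniform patch frequencies}

In this section, $X$ is a Delone set of finite type with $0\in X$ and with
uniform patch frequencies. Equivalently, its hull $\Omega$ carries a unique
translation invariant probability measure $\mu$. Averages of continuous
functions along F{\o}lner sequences then converge uniformly on $\Omega$.

Each $Y\in\Omega$ has $Y-Y\subset M_X$. Fix $y_0\in Y$, and let
$h_Y(x)\in\wh U_X$ be the image of $y-y_0$, where $y\in Y$ is nearest to $x$.
Let $H_Y$ be the convolution of $h_Y$ with a fixed smooth probability density
of compact support. Then $H_Y-h_Y$ is bounded, and $c(Y,z)=H_Y(z)-H_Y(0)$ is
independent of $y_0$. It is a continuous cocycle,
\[
   c(Y,z+z')=c(Y,z)+c(Y-z,z').
\]
Its mean $\lambda z=\int c(Y,z)\,\mathrm{d}\mu(Y)$ is a linear section. The
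average of $H_Y$ over balls of radius $\ell$ differs from $H_Y$ by $O(\ell)$,
and its derivative tends uniformly to $\lambda$ as $\ell\to\infty$. Hence
\begin{equation}\label{sublin}
   c(Y,z)=\lambda z+o(|z|)\qquad\text{uniformly in }Y.
\end{equation}
So there is one natural candidate for a model set, $\gL_X=\gL(M_X,\lambda,w)$.

A cocycle $e(p,z)$ over a measure preserving action $T_z$ of $\RR^d$ on a
probability space is \emph{bounded in probability} if the probability of
$|e(\cdot,z)|>T$ tends to $0$ as $T\to\infty$, uniformly in $z$. The next lemma
is a form of the coboundary criterion of Moore and Schmidt \cite{MS}.

\begin{lemma}\label{cobound}
For a measurable cocycle $e$ with values in a Euclidean space, the following
are equivalent.
\begin{enumerate}
\item $e$ is bounded in probability.
\item For almost all $p$, the map $e(p,\cdot)$ is bounded on some set of
positive upper density.
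\item For almost all $p$, the map $e(p,\cdot)$ is tight.
\end{enumerate}
\end{lemma}

\begin{pf}
Clearly (3) implies (2), and (1) implies (2) by Fatou's lemma. Assume (2). The
action $(p,v)\mapsto(T_zp,v+e(p,z))$ preserves the product of the given measure
with Lebesgue measure. Let $f(p,v)$ be the upper limit of the averages of
$\exp(-|v+e(p,z)|^2)$ over $z\in B_r$. This function is invariant, and is
square integrable by the maximal ergodic theorem. For almost all $p$, the
function $f(p,\cdot)^2$ is thus integrable, and positive by (2). Its
coordinatewise median $b(p)$ satisfies $e(p,z)=b(T_zp)-b(p)$. This gives (1),
and (3) follows from the ergodic theorem.
\end{pf}

Together with Lemma~\ref{tight}, this shows:
\begin{equation}\label{crit}
 \text{if $c-\lambda$ is bounded in probability, then $Y\sim\gL_X$ for almost
 all $Y\in\Omega$.}
\end{equation}

\subsection{$d\geq3$: flat cuts and Bragg peaks}

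\begin{theorem}\label{flat}
Let $d\ge3$, and let $X$ be a Delone set of finite type with uniform patch
frequencies. If $\SOC(X)$ is dense in $\SO(d)$, there is an arithmetic model
set that is commensurate with $\mu$-almost every $Y\in\Omega$.
\end{theorem}

\begin{pf}
Let $s$ and $g$ be as in \eqref{hs}, so that $H_X-s$ is tight. A linear map of
norm greater than $\eta$ has modulus at least a fixed multiple of $\eta$ on
half of the unit sphere. So \eqref{sublin} shows, for each $\eta>0$, that
$\|g(|x|)/|x|-\lambda\|\le\eta$ outside a set of density zero. In particular,
$\lambda\in E$, and $\gL_X$ is commensurate with an arithmetic model set. It
remains to verify the condition in \eqref{crit}.

For $z\in\RR^d$, consider the cone $C_z=\{x\mid |z\cdot x|\le|x|\}$. If
$x\in C_z$ is large, then $r=|x|$ and $r'=|x+z|$ differ by at most $2$. From
\[
  s(x+z)-s(x)=\frac{g(r')}{r'}\,z+\Big(\frac{g(r')}{r'}-\frac{g(r)}{r}\Big)x
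\]
we obtain $|s(x+z)-s(x)-\lambda z|\le C$ on $C_z$, outside a set of density
zero. The constant $C$ does not depend on $z$.

Given $\varepsilon>0$, choose $T$ such that $D=\{|H_X-s|>T\}$ has upper density
below $\varepsilon$. Let $p(z)$ be the measure of the open set of all $Y$ with
$|c(Y,z)-\lambda z|>2T+C$. Now $c(X-x,z)=H_X(x+z)-H_X(x)$, and the sets
$C_z\cap B_r$ form a F{\o}lner family. Unique ergodicity therefore gives
\[
  p(z)\le\liminf_{r\to\infty}
    \frac{\vol\big(C_z\cap B_r\cap(D\cup(D-z))\big)}{\vol(C_z\cap B_r)}
  \le2\liminf_{r\to\infty}\frac{\vol(C_z\cap B_r\cap D)}{\vol(C_z\cap B_r)} .
\]
As $z$ runs through a sphere about $0$, the cones $C_z$ cover
$\RR^d\setminus\{0\}$ evenly. By Fatou's lemma, the mean of $p$ over every such
sphere is at most $2\varepsilon$. For any $z_0$ and $z$, the cocycle identity
yields
\[
  \mu\{|c(\cdot,z_0)-\lambda z_0|>4T+2C\}\le p(z_0+z)+p(z).
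\]
Averaging over $z\in B_r$ and letting $r\to\infty$ bounds the left hand side by
$4\varepsilon$.
\end{pf}

The usual argument for Meyer sets, compare \cite{Strungaru}, now yields
long-range order.

\begin{coro}
Under the assumptions of Theorem~\ref{flat}, let $\wh\gamma$ be the diffraction
measure of $X$. For each $\varepsilon>0$, the set of $q\in\RR^d$ with
$\wh\gamma(\{q\})\ge(1-\varepsilon)\,\mathrm{dens}(X)^2$ is relatively dense.
\end{coro}

\begin{pf}
Fix $\eta>0$. By the proof of Lemma~\ref{tight}, there is a $w$ such that, for
a set of $Y$ of positive measure, a translate of $\gL(M_X,\lambda,w)$ contains
all of $Y$ except for upper density $\eta$. Consider the $k\in\RR^d$ for which
the functional $v\mapsto k\cdot\pi v$ is within $\eta/w$ of a functional $\xi$
that is integral on $\wh M_X$. They are return times of a linear flow on a
torus, and so are relatively dense. Define $q$ by $q\cdot x=\xi(\lambda x)$.
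Then $|q-k|\le\|\lambda\|\eta/w$, so these $q$ are relatively dense as well.

For $z\in\gL(M_X,\lambda,w)$, the number $q\cdot z=\xi(\hat z)-\xi(\hat z-\lambda z)$
is within $\eta$ of an integer, since $\hat z-\lambda z\in\ker\pi$. For the
above $Y$, the averages $\vol(B_r)^{-1}\sum_{y\in Y\cap B_r}e^{-2\pi iq\cdot y}$
thus have modulus at least $\mathrm{dens}(X)-O(\eta)$ for large $r$. By
\cite{Lenz}, these averages converge in $L^2(\mu)$ to a function whose squared
modulus is $\wh\gamma(\{q\})$ almost everywhere. The claim follows.
\end{pf}

\subsection{Independent grains}

So far, we have compared one set with its own images. One may instead choose
the two grains independently from the hull. Then a single overlap of positive
density suffices, in any dimension.

\begin{theorem}\label{indep}
Let $X\subset\RR^d$ be a Delone set of finite type with uniform patch
frequencies, and let $R\in\mathrm{O}(d)$. Consider the pairs
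$(Y,Y')\in\Omega^2$ for which $\ud(Y\cap(RY'+t))>0$ for some $t$. They have
$\mu\otimes\mu$-measure $1$ if $R\in\OC(\gL_X)$ and almost every $Y$ is
commensurate with $\gL_X$. Otherwise, they have measure $0$.
\end{theorem}

\begin{pf}
The first claim is Proposition~\ref{affine}(2). The set of pairs is measurable,
as only the countably many $t\in Y-RY'$ matter. It is invariant under separate
translations of $Y$ and $Y'$, so its measure is $0$ or $1$. Suppose it is $1$.
The function
\[
   e((Y,Y'),z)=c(Y,z)-\wh R\,c(Y',R^{-1}z),
\]
with values in $(U_X+RU_X)\otimes\RR$, is a cocycle for the action
$(Y-z,Y'-R^{-1}z)$. Between two points $z,z'$ of $Y\cap(RY'+t)$, both terms
change by $\wh{z-z'}+O(1+|t|)$. So $e$ is bounded on the unit neighbourhood of
this intersection. By Lemma~\ref{cobound}, it is bounded in probability.

The two terms of $e$ are independent. Fixing a suitable value of the second one
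shows that $c(\cdot,z)-a(z)$ is bounded in probability, where $a(z)$ is the
coordinatewise median of $c(\cdot,z)$. By the cocycle identity,
$a(z+z')-a(z)-a(z')$ is bounded. Hence $a(z)$ is within bounded distance of
$\lim_n2^{-n}a(2^nz)$, which is $\lambda z$ by \eqref{sublin}. Now \eqref{crit}
and Proposition~\ref{affine}(3) complete the proof.
\end{pf}

\section{$d=2$: coincidences without a model set}

Identify the plane with $\CC$, and let $\omega=(3+4i)/5$. This is a coincidence
rotation of $\ZZ[i]$ of index $5$, and its powers are dense in $\SO(2)$.

\begin{theorem}\label{plane}
There is a repetitive Delone set $X\subset\CC$ of finite type, with uniform
patch frequencies, such that $X\cap(\omega X+t)$ is relatively dense for some
$t$, while every $Y$ in the hull of $X$ meets every translate of every model
set in a set of density zero.
\end{theorem}

\begin{pf}
We deform $\ZZ[i]$ by a slowly varying field that almost commutes with
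$\omega$. For $j\ge1$, let
\[
  f_j(x)=\frac1{j^2}\sum_{|l|<j^3}\Big(1-\frac{|l|}{j^3}\Big)\,
     \omega^l\cos\big(2\pi\,\mathrm{Re}(\omega^{-l}x)\big).
\]
This function is periodic under $5^{j^3}\ZZ[i]$. A shift of $l$ gives
\begin{equation}\label{almost}
   |f_j(\omega x)-\omega f_j(x)|\le2/j^2,
\end{equation}
and in particular $f_j(0)=O(1/j^2)$.

Fix $\xi\in\CC\setminus\{0\}$, and use a dot for the real scalar product. Over
a period, $\xi\cdot f_j$ has mean zero and variance of exact order $1/j$. Its
fourth moment is $O(1/j^2)$. Indeed, the minimal polynomial of $\omega$ over
$\ZZ$ is $5T^2-6T+5$, so four terms $\pm\omega^l$ have sum zero only if they
cancel in pairs. By Taylor's formula, the mean $\varphi_j(\xi)$ of
$e^{2\pi i\xi\cdot f_j}$ satisfies $|\varphi_j(\xi)|\le1-c(\xi)/j$ for large
$j$, with $c(\xi)>0$. Consequently,
\begin{equation}\label{prod}
   \prod_{j>I}|\varphi_j(\xi)|=0\qquad\text{for every }I.
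\end{equation}

Put $P_0=5$. Choose a multiple $L_j$ of $P_{j-1}$ so large that
$u_j(x)=f_j(x/L_j)$ has Lipschitz constant at most $2^{-j}/P_{j-1}$, and put
$P_j=5^{j^3}L_j$. The series $H=\beta+\sum_ju_j$ converges. We choose
$\beta\in\CC$ such that no $H(n)$ with $n\in\ZZ[i]$ has an integral coordinate.
The function $H$ has Lipschitz constant at most $1/5$, and
$H(x+z)-H(x)=o(|z|)$ uniformly in $x$. Fix an irrational $\alpha\in(0,1/5)$ and
define
\[
   X=\{x_n\mid n\in\ZZ[i]\},\qquad x_n=n+\alpha\lfloor H(n)\rfloor,
\]
with the integer part taken in both coordinates. Then
$|x_n-x_m|\ge|n-m|/2$, and $x\mapsto x+\alpha H(x)$ is onto. So $X$ is a Delone
set of finite type.

\emph{Equidistribution.} Let $p$ be a function on $\ZZ[i]$ with period $P_I$.
For $j\ge I$, let $A_j$ be the mean of $p\,e^{2\pi i\xi\cdot(u_1+\dots+u_j)}$
on $\ZZ[i]$. On a square of side $P_{j-1}$, the function $u_j$ is constant up
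to $O(2^{-j})$. Hence $A_j=\varphi_j(\xi)A_{j-1}+O(2^{-j})$, and $A_j\to0$ by
\eqref{prod}. The mean of $p\,e^{2\pi i\xi\cdot H}$ over any square of side
$P_j$ has modulus at most $|A_j|+O(2^{-j})$. Let
$\mathcal{O}=\varprojlim\ZZ[i]/P_j\ZZ[i]$. By Weyl's criterion, for every
integer $N\ge1$,
\begin{equation}\label{equi}
   (n,H(n))\ \text{ is equidistributed in }\ \mathcal{O}\times\CC/N\ZZ[i],
\end{equation}
as $n$ runs through large squares, uniformly in their position.

\emph{Patches.} For fixed $m$, the function $H(n+m)-H(n)$ extends continuously
to $n\in\mathcal{O}$. So a patch of given radius about $x_n$ is a function of
the point \eqref{equi} with $N=1$. This function is locally constant outside a
closed null set, which our points avoid by the choice of $\beta$. Each patch
that occurs thus has a uniform positive frequency in the parameter $n$. Since
$x_{n+m}-x_n=m+o(|m|)$ uniformly, $X$ is repetitive and has uniform patch
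frequencies.

\emph{The coincidence.} By \eqref{almost}, the function
$D(n)=H(\omega n)-\omega H(n)$ also extends continuously to $\mathcal{O}$. For
$n\in5\ZZ[i]$, the vector
\[
  x_{\omega n}-\omega x_n
   =\alpha\big(\lfloor\omega H(n)+D(n)\rfloor-\omega\lfloor H(n)\rfloor\big)
\]
depends only on the point \eqref{equi} with $N=5$. It has a constant value $t$
near the point that belongs to $n=0$. So it equals $t$ for a relatively dense
set of $n$.

\emph{Model sets.} Let $Y$ be in the hull, and suppose that its intersection
$Z$ with a translate of a model set $\gL(M,s,w)$ has positive upper density.
Fix $y_0\in Z$. For $y\in Y$, we have $y-y_0=m(y)+\alpha v(y)$ with unique
$m(y),v(y)\in\ZZ[i]$, and $v(y)=o(|y|)$. The map $m+\alpha v\mapsto v$ extends
to a $\QQ$-linear map on $\CC$, and so induces an $\RR$-linear map on
$M\otimes\RR$. Since $s$ is linear, \eqref{cps} gives $v(y)=Ay+O(1)$ on $Z$, for
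an $\RR$-linear map $A$. A non-zero linear map cannot be $o(|y|)$ on a subset
of $Y$ of positive upper density. So $v$ is bounded on $Z$.

On the other hand, each finite patch of $Y$ is a translate of a patch of $X$,
on which $v$ is $\lfloor H(n)\rfloor$ up to a constant. By \eqref{equi}, the set
$Z$ then has upper density $O(1/N^2)$ for every $N$. This is a contradiction.
\end{pf}

\section{Concluding remarks}

For $d\ge3$, Theorem~\ref{main} determines all dense groups of coincidence
rotations of Delone sets of finite type, and the sets that possess them, up to
commensurateness. Thus, the use of number fields in \cite{Baake,BPR} is not
merely a feature of the examples chosen there. Theorem~\ref{plane} shows that
the dimension matters. The averaging that leads to \eqref{almost} is available
because $\SO(2)$ is Abelian, and the spectral gap rules it out in higher
dimensions.

Two matters are not settled here. Coincidence indices are not invariants of the
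commensurateness class, so their computation needs more information on $X$,
such as a window. Also, finite type was used to obtain the space $U$ and the
algebraicity of the rotations. We do not know what remains true for Delone sets
of infinite local complexity.

\appendix
\section{The spectral gap with coefficients}

A finite subset $S$ of a compact group $G$ has a \emph{spectral gap} if
\begin{equation}\label{poinc}
  \Big\|f-\int f\Big\|_2\le C\sum_{\gamma\in S}\|f\circ\gamma-f\|_2
  \qquad\text{for all }f\in L^2(G),
\end{equation}
where $\gamma$ acts by left translation. We use the following theorem of
Benoist and de Saxc\'e \cite{BdS}, which for $\SU(2)$ goes back to \cite{BoGa}.

\begin{theorem}\label{bds}
Let $G$ be a connected compact Lie group with simple Lie algebra. Let the finite
set $S$ generate a dense subgroup, and let $\mathrm{Ad}(S)$ have algebraic
entries in some basis. Then $S$ has a spectral gap. \qed
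\end{theorem}

Two additions are needed. The first exploits right translations, as in the
cocycle rigidity arguments of \cite{Ioana}.

\begin{lemma}\label{twist}
Let $G$ be a connected compact semisimple Lie group. Let $\gG$ be generated by a
finite set $S$, and let $\gG\to G$ be a homomorphism under which $S$ has a
spectral gap. Let $(\sigma,W)$ be a finite-dimensional unitary representation of
$\gG$. Then $\|u\|_2\le C\sum_{\gamma\in S}\|u\circ\gamma-\sigma(\gamma)u\|_2$
for all $u\in L^2(G;W)$ orthogonal to the equivariant functions.
\end{lemma}

\begin{pf}
Otherwise, there is a sequence of such $u$ of norm $1$ along which the sum
tends to $0$. Its weak limit points are equivariant, so $u\to0$ weakly.

Squaring \eqref{poinc} for indicator functions and integrating over level sets
gives the same inequality in $L^1(G)$. Apply it to
$F_g(x)=\langle u(xg),u(x)\rangle$. By the Cauchy--Schwarz inequality,
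$\|F_g\circ\gamma-F_g\|_1\to0$ uniformly in $g$. Hence
$\|F_g-\phi(g)\|_1\to0$ uniformly, where $\phi(g)=\int F_g$. The case $g=1$
shows that $\|u\|_1\to1$.

Let $u_\varrho$ be the isotypic components of $u$ under right translation. By
Schur orthogonality, $\|\phi\|_2^2\le\sum_\varrho\|u_\varrho\|_2^4/\dim\varrho$.
This tends to $0$, because each $u_\varrho$ does, and $G$ has only finitely many
irreducible representations of each dimension. Therefore,
$\iint|\langle u(y),u(x)\rangle|\to0$. But the positive operator
$A=\int uu^*/|u|$ on $W$ has trace $\|u\|_1$, and
\[
  \iint|\langle u(y),u(x)\rangle|\ge
  \iint\frac{|\langle u(y),u(x)\rangle|^2}{|u(x)|\,|u(y)|}
  =\mathrm{tr}(A^2)\ge\frac{\|u\|_1^2}{\dim W},
\]
with quotients read as $0$ where $u$ vanishes. This is a contradiction.
\end{pf}

The second addition deals with $\SO(4)$, whose Lie algebra is not simple.
Products of groups that are not locally isomorphic have been studied, under the
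name of spectral independence, by Salehi Golsefidy, Mallahi-Karai and Mohammadi.

\begin{lemma}\label{four}
Let the finite set $S$ generate a dense subgroup of $\SU(2)\times\SU(2)$. If both
projections of $S$ have a spectral gap, then so does $S$.
\end{lemma}

\begin{pf}
The irreducible representations of the product are the spaces
$\mathrm{Hom}(V',V)$, with the Hilbert--Schmidt norm, where $V$ and $V'$ are
irreducible for the first and the second factor. If the claim fails, there is a
sequence of unit vectors $T$ in non-trivial representations of this kind that
$S$ moves by $o(1)$. By the gap in the first factor, we may assume
$n=\dim V'\ge2$.

The operator $T^*T$ is moved by $o(1)$ in trace norm. The Powers--St{\o}rmer
inequality $\|A-B\|_2^2\le\|A^2-B^2\|_1$ for positive operators
\cite[Lemma~4.1]{PS} shows that $|T|$ is moved by $o(1)$. The gap in the second
factor then gives $|T|=n^{-1/2}\,\mathrm{id}+o(1)$. Let $T=Q|T|$ be the polar
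decomposition. It follows that $T=n^{-1/2}Q+o(1)$, and that the projection
$Q^*Q$ has rank $n-o(n)$.

For $v\in\mathfrak{su}(2)$, let $J(v)$ be $1/n$ times the action of $v$ on $V'$.
The weights of $V'$ show that $J(v)$ has operator norm $O(|v|)$ and
Hilbert--Schmidt norm of exact order $\sqrt n\,|v|$. Hence the linear map
\[
   B\colon\ \mathfrak{su}(2)\longrightarrow\End(V),\qquad
   B(v)=n^{-1/2}\,QJ(v)Q^*,
\]
has norm bounded away from $0$, and is moved by $o(1)$. Here, the second factor
acts on $\mathfrak{su}(2)$ and the first on $\End(V)$. By the Clebsch--Gordan
formula, $\End(V)$ embeds into $L^2(\SU(2))$. So we may view $B$ as an element of
$L^2(\SU(2);W)$, where $W$ is the complexified adjoint representation of the
second factor. By denseness, an equivariant function would be fixed by the whole
product, and so vanishes. This contradicts Lemma~\ref{twist} for the first
projection.
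\end{pf}

\begin{pf}[Proof of Proposition~\ref{gap}]
The set $S$ has a spectral gap in $\SO(d)$. For $d\ne4$, this is
Theorem~\ref{bds}. For $d=4$, lift $S$ to $\SU(2)\times\SU(2)$. The adjoint
representations of the two factors are the self-dual and anti-self-dual parts of
$\bigwedge^2\RR^4$, where $S$ has algebraic entries, so Theorem~\ref{bds} and
Lemma~\ref{four} apply.

Now use Lemma~\ref{twist}, and identify functions on $\Sph^{d-1}$ with functions
on $\SO(d)$ that are right invariant under $\SO(d-1)$. The projection onto the
equivariant functions commutes with right translations, so orthogonality to them
is preserved under this identification.
\end{pf}

\end{document}
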